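# Multiscale Guess & Check Codes with Asymptotically Optimal Redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Guess & Check (GC) codes of Kas Hanna and El Rouayheb are systematic codes that correct a constant number $\delta$ of deletions in a random $k$-bit message. They use order $\delta^2\log k$ redundant bits and decode in time about $k^{\delta+1}$. Later explicit codes lower the redundancy to about $2\delta\log k$, which is twice the optimum. We construct explicit systematic codes with redundancy $(1+o(1))\,\delta\log(k/\delta)$ and vanishing failure probability for every $\delta=o(k)$. This is optimal, including the leading constant. The codes correct any mixture of $\delta$ oblivious deletions, insertions and substitutions, in time $k^{O(1)}$ with an exponent independent of $\delta$. The guarantee holds for a uniform message with a deterministic encoder, and for every message with a randomized encoder. In particular, arbitrary files can be synchronized in one round and in polynomial time with asymptotically optimal communication.

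## I. Introduction

A receiver that has lost $\delta$ of $k$ bits must, roughly, learn where the losses occurred. This takes about $\delta\log(k/\delta)$ bits. We ask whether an efficient systematic code can make do with that much redundancy. Systematic codes matter for file synchronization, where the receiver already holds an edited copy of the message and only the parities are sent.

The main theorem of Kas Hanna and El Rouayheb [1] gives systematic codes with redundancy $c(\delta+1)\log k$, decoding time $O(k^{\delta+1}/\log^{\delta-1}k)$ and failure probability $O(k^{2\delta-c}/\log^\delta k)$. There $\delta$ and $c$ are constants, the message is uniform, and the deletion positions do not depend on the codeword. The bound on the failure probability vanishes only if $c\ge2\delta$.

### A. Related work

For constant $\delta$, Levenshtein [2] showed that the best zero-error redundancy lies between about $\delta\log k$ and $2\delta\log k$. Efficient codes with logarithmic redundancy were given in [3], [4], and systematic codes with leading term $4\delta\log k$ in [5]. Three recent constructions [6]–[8] reach $2\delta\log k$. En Gad [9] proved that codes with leading term $(2\delta-1)\log k$ exist.

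The closest work is that of Con and Li [10] on *oblivious* deletions, which may depend on the message but not on the encoder's private randomness. For constant $\delta$ they show that the optimal leading term is $\delta\log k$. Their explicit codes have leading term $2\delta\log k$, and a randomly sampled code has $(\delta+1)\log k$. Both decode in time about $k^{\delta+1}$. For $\delta=2$ they also obtain $3\log k$ explicitly.

For growing $\delta$, the problem has been studied as one-way document exchange [11]–[13]. Haeupler [14] gave an efficient randomized protocol with $O(\delta\log(k/\delta))$ bits, optimal up to a constant factor. Efficient deterministic protocols use $O(\delta\log^2(k/\delta))$ bits [4], [14]. We know of no earlier explicit polynomial-time construction with leading constant one, even for two oblivious deletions.

### B. Contributions

We (i) attain leading constant one for all $\delta=o(k)$, for all messages and for mixed edits; (ii) include a short matching converse for this range; and (iii) give a simpler code in the exact model of [1], with redundancy $\delta\log k+O(\log\log k)$ and quasilinear expected decoding time.

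Several ingredients are borrowed. Guessing an alignment and checking it against parities comes from [1], and level-by-level recovery of hash values from [12]. Union bounds over alignments with limited randomness appear in [4], [14], and content-defined cuts in [3], [4]. Our marks are a variant of string synchronizing sets [15], built with the ruling-set procedure of [16]. Hashing a deterministic sketch to shorten the seed follows [5], [10]. Seeds that carry message bits appear, in a different form, in [6], [7].

The new ingredients are an encoding in which each edit is paid for only once per scale, even in periodic messages, and a syndrome that keeps this cost when the alignment is unknown.

### C. Organization

Section II gives notation and cited tools, and Section III states the results. Section IV illustrates the idea. Section V describes the construction, and Section VI analyzes it. Section VII proves the converse. Section VIII treats a constant number of deletions, and Section IX lists open problems. Three claims are proved in the appendices.

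## II. Notation

The message has $k$ bits and the codeword has $n$ bits. Logarithms are binary, and
$$\Lambda=\log(k/\delta).$$
An *edit* is a deletion, an insertion or a substitution. An *edit pattern* fixes the positions and types of the edits and the inserted bits. We write $F$ for the event that the decoder does not output the message.

For a word $w$ and an interval $U$, $w[U]$ is the corresponding subword. The words $x$ and $y$ below are extended by zeros to all of $\mathbb Z$. The *shift* $y^s$ is defined by $y^s_p=y_{p+s}$.

We use the following results. All the algorithms in them run in deterministic polynomial time.

* **(T1)** [4, Thm. 1.1], [14]. An $L$-bit word $w$ has a sketch $\mathrm{Sk}_D(w)$ of $O(D\log^2(2+L/D))$ bits. The word can be recovered from its sketch and any word within edit distance $D$. For $D>L/8$ we take $w$ itself, and $\mathrm{Sk}_0$ is empty.
* **(T2)** [4, Thms. 1.3, 1.4]. For $L$-bit messages and $D\le L/8$, there are explicit codes correcting $D$ edits with redundancy $O(D\log^2(L/D))$, and others with redundancy $O(D\log L)$.
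* **(T3)** [17], [18]. A seed of $O(t+\log L)$ bits generates $L$ bits whose nontrivial parities all have bias at most $2^{-t}$. A seed of $O(t+\log\log L)$ bits generates $L$ bits, any $t$ of which are within statistical distance $2^{-t}$ of uniform. Taking inner products with the first generator hashes $L$ bits to $h$ bits, with seed length $O(h+\log L)$ and collision probability at most $2^{1-h}$.
* **(T4)** [19]. For constant $D$, a sketch as in (T1) of length $O(\log^2L)$ can be computed in time $L\,\mathrm{polylog}\,L$.

## III. Main Result

**Theorem 1.** *Let $1\le\delta\le k/2$ and $2^{-\sqrt\Lambda}\le\varepsilon\le1/2$. There is an explicit systematic code, with a privately randomized encoder, that has the following properties. All implied constants are absolute.*

1. *Redundancy: $n-k\le\delta\Lambda+O\big(\delta\sqrt\Lambda\,\log(\Lambda/\varepsilon)\big)$.*
2. *Encoding and decoding take time $k^{O(1)}$.*
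3. *For every message and every pattern of at most $\delta$ edits, $\Pr(F)\le\varepsilon$.*

*The same holds with a deterministic encoder if the probability is taken over a uniform message. Moreover, every $x\in\{0,1\}^k$ has a randomized sketch, of the length in item 1, from which any fixed $y$ within edit distance $\delta$ recovers $x$ in time $k^{O(1)}$ with probability at least $1-\varepsilon$.*

If $\delta=o(k)$, then $\varepsilon=1/\Lambda$ gives redundancy $(1+o(1))\delta\log(k/\delta)$ and $\Pr(F)\to0$. The leading term cannot be improved, even for deletions alone. For constant $\delta$, compare [10].

**Theorem 2.** *Suppose a systematic code has $\Pr(F)\le1/2$ for a uniform message under every pattern of $\delta$ deletions. Then $n-k\ge\delta\Lambda-2\delta-2$.*

In Theorem 1 a failure may go undetected, whereas the GC decoder never outputs a wrong message. The next theorem keeps that feature.

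**Theorem 3.** *Fix $\delta$ and $a>0$, and let $k^{-a}\le\varepsilon\le1/2$. There is an explicit deterministic systematic code for up to $\delta$ deletions with the following properties.*

1. *Redundancy: $n-k\le\delta\log k+O(\log\log k+\log(1/\varepsilon))$.*
2. *Encoding takes time $k\,\mathrm{polylog}\,k$, and the decoder never outputs a wrong message.*
3. *For every deletion pattern and a uniform message, $\Pr(F)\le\varepsilon$ and the expected decoding time is $k\,\mathrm{polylog}\,k$.*

## IV. Example

This section is informal. The decoder narrows the position of each edit by a factor $B$ at each of about $\Lambda/\log B$ levels. Each level may therefore cost only about $\log B$ bits per edit.

At each level, a grid divides the message into cells. The message is also cut into pieces at some of its *marks*, which are positions recognizable from the nearby bits. We record which cells contain marks, and a short hash of each piece. A small shift rarely changes either record.

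**Example 1.** Suppose the message consists of ones separated by long runs of zeros, so that the marks sit next to the ones.

Deleting a zero changes the hash of one piece, and typically nothing else. Finding that piece among the subdivisions of a damaged coarser piece costs about $\log B$ bits.

Flipping a zero in the middle of a long run changes the hash of one piece and also puts a mark into an empty cell. Locating the two changes separately would double the cost. However, at the next level the damaged piece is the last one to start before the long run, and few pieces are of this kind.

We therefore protect the occupancy record of one level together with the hashes of the *next* level. Each edit then causes at most one change that is expensive to locate.

## V. General Encoding and Decoding

We first construct the sketch. The encoder holds $x\in\{0,1\}^k$, and the decoder holds $y$ within edit distance $\delta$ of $x$. Section VI-E turns the sketch into a code.

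We assume that $\Lambda$ exceeds a large absolute constant. Otherwise $k=O(\delta)$, and $x$ itself, padded and protected by (T2), serves as the redundancy.

### A. Parameters, marks and fingerprints

Let $P$ be the least power of two that is at least $\Lambda/\varepsilon$. Put
$$B=2^{\lceil\sqrt\Lambda\rceil},\quad K=P^{13},\quad J=P^{25},\quad \tau=BP^{50},\quad R=8\tau^2,\quad b=RP^{12}.$$
All of these are powers of two of size $2^{O(\sqrt\Lambda)}$. Note that $\log\log k=O(\log(\delta P))$. The next two claims are proved in Appendix A.

**Claim 1.** *There is an efficient rule that selects a set of positions, called marks, in each $w\in\{0,1\}^{\mathbb Z}$, such that:*

*(a) Whether $p$ is a mark depends only on the word $w[p-R,p+R]$. If $p$ is a mark, then $w[p-2\tau,p]$ contains a one.*

*(b) Distinct marks are more than $\tau$ apart.*

*(c) If no mark is within distance $R$ of $p$, then $w_p=w_{p-t}$, where $t$ is the least period of $w[p-2\tau,p-1]$.*

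**Claim 2.** *There is an efficient random map $\varphi$, called a fingerprint, from words of length at most $4k$ to $O(\log P)$ bits, with seed length $O(\log(\delta P))$ and the following property. If $|s|\le\delta+J$ and the intervals $U,U'$ have the same left endpoint, then distinct words $x[U]$ and $y^s[U']$ collide with probability at most $P^{-37}$.*

### B. Cells and tokens

Let $M$ be least such that $bB^{M-1}\ge k/\delta$. Put $b_\ell=bB^{M-\ell}$ for $0\le\ell\le M$. Then $3\le M=O(\sqrt\Lambda)$ and $(M-2)\log B\le\Lambda$.

Choose $\theta$ uniformly in $\{0,\dots,b-1\}$. The *cells* of level $\ell$ are the intervals $\theta+[ib_\ell,(i+1)b_\ell)$ that meet $[-k,2k]$. They contain all marks of $x$ and of the shifts $y^s$ with $|s|\le\delta+J$. A cell of level $\ell+1$ lies in a unique cell of level $\ell$, its *parent*.

Each cell of level less than $M$ has a coin that shows heads with probability $1/K$. We generate the coins by the second generator in (T3), with $t$ a large constant times $\log(\delta P)$. A cell is *eligible* if it or an ancestor shows heads. All cells of level $M$ are eligible.

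Choose $Q$ uniformly among the first $P^{38}$ primes exceeding $2J$. Choose independent fingerprints $\varphi,\varphi_0,\dots,\varphi_{\log b-1}$.

Fix a word $w$ and a level. A *leader* of $w$ is an eligible cell that contains a mark. Its *cut* $c$ is its first mark. If $c'$ is the next cut at this level, the leader's *piece* is $w[c-R,c'+R]$, and its *token* is
$$\big(\text{flag},\ (c'-c)\bmod Q,\ \varphi(\text{piece})\big).$$
The flag is $1$ if $c$ is among the first $2J$ positions of the cell, and $0$ otherwise. For the last leader we put $c'=\infty$, drop the trailing zeros of the piece, and use a special symbol in the second field. The *signature* of a leader is its token together with $c\bmod Q$.

Define two vectors indexed by the cells of level $\ell$:

* $A_\ell(w)$ records which cells contain a mark.
* $T_\ell(w)$ holds the token at each leader and $\perp$ elsewhere.

Eligibility passes to children, so every cut is also a cut at the next level.

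The *region* of a leader of $x$ consists of that leader and the subsequent cells before the next leader of $x$. The cells before the first leader form the *initial region*. Regions always refer to $x$.

### C. Syndromes

The decoder does not know the alignment, so it makes one guess for each approximate shift. An *expert* is a multiple $\sigma$ of $J$ with $|\sigma|\le\delta$. Its *window* is $W_\sigma=\{s:|s-\sigma|<J\}$.

Let $a$ be a vector of $N\le10k$ entries, each of $h=O(\log P)$ bits. A *table* gives, for each entry and each expert, a guess and a color. The colors are red, yellow and green. A *path* is a sequence of experts $\sigma_1,\dots,\sigma_N$ with
$$|\sigma_1|+\sum_i|\sigma_{i+1}-\sigma_i|\le4\delta.$$
A path selects one guess and one color for each entry. An entry is *wrong* if the selected guess differs from its value in $a$.

**Definition 1.** A table is *$(d,\beta)$-admissible* for $a$ if some path satisfies both criteria below.

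*Criterion 1:* At most $\delta P^{15}$ entries are red, and at most $\delta P^{15}\beta$ are yellow.

*Criterion 2:* Apart from at most $\delta/P^{10}$ exceptional entries, there are at most $d$ wrong red entries, at most $d$ wrong yellow entries, and no wrong green entries.

**Claim 3.** *Let $\delta\le d\le20\delta$ and $\beta\in\{1,B\}$. There is a randomized function of $a$, its $(d,\beta)$-syndrome, with $d\log\beta+O(\delta\log P)$ bits and seed length $O(\delta\log P+\log B)$. For each fixed $a$ and each fixed admissible table, $a$ is recovered from the syndrome, the seed and the table with probability $1-O(P^{-2})$. Both computations take time $k^{O(1)}$.*

Claim 3 is proved in Appendix B.

### D. Encoding steps

Write $A_\ell,T_\ell$ for the vectors of $x$. A cell of level $M$ is *active* if it or an adjacent cell contains a mark of $x$. For $0\le j\le\log b$, split every active cell into *blocks* of length $b/2^j$. Let $H_j$ list, from left to right, the values $\varphi_j(x[V])$ over these blocks $V$. Here $\varphi_{\log b}$ is the identity on single bits.

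The sketch has four parts.

1. All seeds, the vectors $A_0,T_0,T_1$, and the first cut of each level modulo $Q$.
2. For $\ell=1,\dots,M-2$, the $(\delta,B)$-syndrome of the concatenation $(A_\ell,T_{\ell+1})$.
3. The $(\delta,B)$-syndrome of $A_{M-1}$ and the $(5\delta,B)$-syndrome of $T_M$.
4. For $j=0,\dots,\log b$, the $(20\delta,1)$-syndrome of $H_j$.

All syndromes share one seed, which is independent of the other random choices.

### E. Decoding steps

The decoder recovers the vectors in the order listed, applying Claim 3 to the tables described next.

*1) The checking part.* Once $T_\ell$ is known, so are the regions of level $\ell$. Summing the second fields of the tokens gives all signatures.

Expert $\sigma$ *trusts* a region if, for some $s\in W_\sigma$, the region's leader is also a leader of $y^s$ with the same signature. The least such $s$ is the *shift of the region*. Otherwise the region is *suspect* and its shift is $\sigma$. The initial region is always suspect.

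*2) The guessing part.* Let $I$ be a cell of level $\ell+1$, and let $s$ be the shift of the level-$\ell$ region containing it. Expert $\sigma$ guesses the entry of $A_{\ell+1}(y^s)$ or $T_{\ell+1}(y^s)$ at $I$. The entry is green unless the region is suspect and the relevant rule below gives another color.

* **Rule A**, for all vectors $A_{\ell+1}$ and for $T_M$. The entry is yellow if the parent of $I$ contains a mark of $x$ or of $y^\sigma$.
* **Rule T**, for $T_2,\dots,T_{M-1}$. If $I$ is the last leader of $y^\sigma$ inside its parent, the entry is red. If $I$ is any other leader of $y^\sigma$, it is yellow.

Rule A needs $A_\ell$, which is already known whenever the rule is used. Rule T does not need it.

*3) The active cells.* The vector $T_M$ identifies the active cells. For an active cell $I$, an expert guesses $\varphi_0(y^s[I])$, where $s$ is the shift of the level-$M$ region of $I$. The entry is green if the regions containing $I$ and the preceding cell are both trusted, with the same shift. Otherwise it is red.

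*4) Halving.* Each expert assigns a shift to every block, starting with the shifts in step 3. Suppose $H_j$ is known, and let $V$ be one of its blocks. The expert looks for $s\in W_\sigma$ with $\varphi_j(y^s[V])=\varphi_j(x[V])$, trying the shift of $V$ first. The first successful $s$ is assigned to both halves of $V$, and they are green. If there is none, the halves get shift $\sigma$ and are red. The guess for a half $U$ with shift $s$ is $\varphi_{j+1}(y^s[U])$.

*5) Filling in.* The vector $H_{\log b}$ gives $x$ on the active cells. The other bits follow from left to right by Claim 1(c).

## VI. Proof of Theorem 1

### A. Redundancy

Levels $0$ and $1$ have $O(\delta)$ cells, and there are $O(\sqrt\Lambda)$ fingerprint seeds. So part 1 of the sketch has $O(\delta\sqrt\Lambda\log P)$ bits. Parts 3 and 4 obey the same bound. Part 2 has
$$(M-2)\big(\delta\log B+O(\delta\log P)\big)\le\delta\Lambda+O(\delta\sqrt\Lambda\log P)$$
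bits. Since $\log P=O(\log(\Lambda/\varepsilon))$, the sketch has the required length.

### B. Complexity

There are $O(k)$ shifts and experts, and $O(k)$ entries in each vector. Every fixed power of $P$ or $B$ is $k^{O(1)}$. Hence all marks, tokens and tables are computed in time $k^{O(1)}$. Claim 3 covers the remaining work.

### C. The true alignment

Fix an alignment of $x$ and $y$ with at most $\delta$ edits. The *site* of an edit is the position of $x$ that is deleted or substituted, or before which the bit is inserted. Let $s^*(p)$ be the number of insertions minus the number of deletions with site at most $p$. Then $x_p=y_{p+s^*(p)}$ whenever $p$ is not a site.

Define $\sigma^*(p)$ by going through the edits from left to right. Start at $0$, and move to $\sigma^*\pm J$ whenever $s^*$ reaches that value. Then $s^*(p)\in W_{\sigma^*(p)}$ for all $p$. The function $\sigma^*$ changes only at sites, changes at most $\delta/J$ times, and has total variation at most $\delta$.

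For a cell or block $I$, let $\sigma^*(I)$ be the value at its first position. For each transmitted vector, including the concatenations, these values form a path. We call it the *true path*.

We need the following terms.

* A cell is *hit* if a site lies within distance $2R$ of it. At most $2\delta$ cells of each level are hit.
* A cell is *shaky* if a mark of $x$ lies within distance $4J$ of one of its endpoints. It is *stable* if it is neither hit nor shaky.
* A region is *dirty* if it is initial, or if one of its cells or the next leader is hit. Otherwise it is *clean*.
* A shaky cell of level $\ell+1$ is *risky* if it lies in a dirty region of level $\ell$, or in the level-$\ell$ cell just after one.
* An expert is *fooled* at a region if it trusts the region with shift $s$, although $x$ and $y^s$ have different cuts or different pieces at its leader.

The next two claims are proved in Sections VI-F and VI-G.

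**Claim 4.**

*(a) On a clean region, $s^*$ and $\sigma^*$ are constant and $x=y^{s^*}$. Expert $\sigma^*$ trusts the region with shift $s^*$ and is not fooled.*

*(b) Suppose an expert trusts a region with shift $s$ and is not fooled. Then $x=y^s$ on $[c-R,c'+R]$, and all its guesses in decoding step 2 for cells inside that region are right.*

*(c) Given $\theta$ and the coins, a given expert is fooled at a given region with probability $O(P^{-12})$.*

*(d) Let $I$ be stable and $s\in W_{\sigma^*(I)}$. The marks of $y^s$ in $I$ are the marks of $x$ in $I$, moved by $s^*-s$. Neither word has a mark among the first $2J$ positions of $I$.*

**Claim 5.** *There is an event of probability $1-O(P^{-2})$ such that, if the counts below are set to zero outside it, then for every $\ell<M$:*

*(a) The expected number of level-$\ell$ cells that lie in dirty regions and are within distance $J$ of a mark of $x$ is $O(\delta K)$.*

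*(b) The expected number of risky cells of level $\ell+1$ is $O(\delta/P^{12})$.*

All counts in the next subsection are restricted to this event in the same way.

### D. Proof of the probability of decoding failure

Define each table using the correct earlier vectors. The tables are then independent of the syndrome seed. We show that each is admissible, along the true path, with probability $1-O(P^{-2})$. There are $O(\sqrt\Lambda)$ syndromes, so Claim 3 and a union bound give
$$\Pr(F)=O(\sqrt\Lambda/P^2)\le\varepsilon.$$
By Markov's inequality, it is enough in Criterion 2 to have $O(\delta/P^{12})$ exceptional entries in expectation.

**Step 1: Criterion 1 for the vectors $A$ and $T$.** Consider a red or yellow entry. By Claim 4(a), its parent lies in a dirty region. The parent also contains a mark of $x$ or of $y^{\sigma^*}$, so it is hit or is within distance $J$ of a mark of $x$.

By Claim 5(a) and Markov's inequality, a level has at most $\delta P^{15}/2$ such parents, except with probability $O(P^{-2})$. Each parent has at most $B$ yellow children. It has at most one red child for each value that $\sigma^*$ takes on it. Since $\sigma^*$ changes at most $\delta/J$ times, Criterion 1 follows.

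**Step 2: Where wrong guesses lie.** By Claim 4(a,b), a wrong entry lies in a dirty region of the preceding level. The expert either finds that region suspect or is fooled there.

By Claim 4(d), a wrong entry of $A_\ell$ is therefore at a hit or risky cell.

For $T_{\ell+1}$, call a cell of level $\ell+1$ *bad* if it is eligible and is hit or risky. Let $X$ consist of the bad cells and, for each bad cell, the last leader of $x$ strictly before it. For a site $z$, let $\lambda(z)$ be the leader of the level-$(\ell+1)$ region containing $z$, if that region is not initial. We claim that

$$\text{every wrong entry of }T_{\ell+1}\text{ is in }X\text{ or equals some }\lambda(z).\tag{1}$$

Let $I$ be any other cell of level $\ell+1$ inside a dirty level-$\ell$ region, and let $s$ be the shift used for its guess. If $I$ is not eligible, the entry and the guess are both $\perp$. If it is eligible, it is stable. If it also contains no mark of $x$, both are again $\perp$ by Claim 4(d).

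Otherwise $I$ is a leader. Let $I'$ be the next leader. Cuts persist from one level to the next, so $I'$ lies in the same level-$\ell$ region or in the level-$\ell$ cell just after it. As $I\notin X$, every eligible cell from $I$ to $I'$ is stable. As $I$ is not any $\lambda(z)$, no site lies within $2R$ of this stretch of cells. Claim 4(d) shows that $I$ and $I'$ are consecutive leaders of $y^s$. Their cuts and the piece between them are translates of those of $x$, and both flags at $I$ are zero. So the tokens agree. If $I$ is the last leader, the same argument applies to the whole suffix. This proves (1).

**Step 3: Criterion 2 for $(A_\ell,T_{\ell+1})$.** Let $I(z)$ be the level-$\ell$ cell containing the site $z$. Declare the following entries exceptional.

* Entries of $T_{\ell+1}$ in $X$, and entries of $A_\ell$ at risky cells. Since $\ell+1<M$, a hit cell is eligible with probability $O(M/K)$. With Claim 5(b), the expected number is $O(\delta/P^{12})$.
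* Entries of $A_\ell$ at hit cells that contain no site. This requires a site within $2R$ of a grid boundary, so the expected number is $O(\delta R/b)=O(\delta/P^{12})$.
* Entries $I(z)$ and $\lambda(z)$ whose guess comes from a region where the expert is fooled. By Claim 4(c), the expected number is $O(\delta/P^{12})$.
* Entries $I(z)$ on which $\sigma^*$ is not constant, and entries $\lambda(z)$ on whose own level-$(\ell+1)$ region it is not constant. There are at most $2\delta/J$.

Every other wrong entry is some $I(z)$ or $\lambda(z)$, and its guess comes from a suspect region. Such an $I(z)$ contains a mark of exactly one of $x$ and $y^{\sigma^*}$, so it is yellow by Rule A. Such a $\lambda(z)$ is stable, hence a leader of $y^{\sigma^*}$, so it is red or yellow by Rule T. In particular, at most $\delta$ of these entries are red and none is green.

It remains to show that one site cannot account for two yellow entries. Suppose $I(z)$ and $\lambda(z)$ are both wrong and not exceptional. Both guesses then come from $y^\sigma$, where $\sigma=\sigma^*(z)$.

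If $\lambda(z)\subset I(z)$, both $x$ and $y^\sigma$ have a mark in $I(z)$. The guess at $I(z)$ would be right, a contradiction. So the parent of $\lambda(z)$ precedes $I(z)$.

The later children of that parent then lie in the region of $\lambda(z)$. The eligible ones contain no mark of $x$, and they are stable because $\lambda(z)\notin X$. By Claim 4(d), they contain no mark of $y^\sigma$. Thus $\lambda(z)$ is the last leader of $y^\sigma$ in its parent, and it is red.

Hence there are at most $\delta$ wrong yellow entries that are not exceptional.

**Step 4: Criterion 2 for $A_{M-1}$ and $T_M$.** The argument for $A_\ell$ in Step 3 applies unchanged to $A_{M-1}$.

For $T_M$, use (1). Declare exceptional the elements of $X$ that arise from risky cells. There remain at most $2\delta$ hit cells, $2\delta$ leaders preceding them, and $\delta$ cells $\lambda(z)$. Among these $5\delta$ entries, also declare exceptional those guessed by a fooled expert. The expected number of exceptions is $O(\delta/P^{12})$. Any other wrong entry lies in a suspect region and contains a mark of $x$ or of $y^{\sigma^*}$. It is yellow by Rule A.

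**Step 5: The vector $H_0$.** Each hit cell makes at most two regions dirty, so level $M$ has at most $4\delta+1\le5\delta$ dirty regions. Each contains at most three active cells.

By Claim 4(a), a red cell lies in a dirty region or directly after one. There are at most $20\delta$ red cells.

A wrong entry lies in a dirty region. Suppose its cell $I$ is green and the expert is fooled at neither of the regions in decoding step 3. The pieces of those regions cover $I$, so Claim 4(b) shows that the guess is right. By Claim 4(c), the expected number of wrong green entries is therefore $O(\delta/P^{12})$. Both criteria follow.

**Step 6: The vectors $H_{j+1}$.** If a block $V$ of $H_j$ contains no site, the shift $s^*$ passes the test in decoding step 4. Hence at most $2\delta$ entries of $H_{j+1}$ are red.

Consider the pairs $(V,\sigma)$ in which $V$ is a block of $H_j$ and $\sigma$ is a value of $\sigma^*$ on $V$. Call a pair *incorrect* if $x[V]\ne y^s[V]$ for the shift $s$ that $\sigma$ assigns to $V$. Let $w_j$ count the incorrect pairs. By Step 5, $w_0\le15\delta+\delta/J\le16\delta$.

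A correct pair passes its shift to both halves, which are then correct. An incorrect pair can give an incorrect green half only through a collision of $\varphi_j$. This has probability at most $2JP^{-37}=2P^{-12}$, because $\varphi_j$ is independent of the set of incorrect pairs. At most $2\delta$ pairs have a block containing a site, and only those can give red halves. Therefore
$$\mathbb E\,w_{j+1}\le4\delta+4P^{-12}\,\mathbb E\,w_j .$$
It follows that $\mathbb E\,w_j\le16\delta$ for all $j$. The expected number of wrong green entries of $H_{j+1}$ is $O(\delta/P^{12})$. This completes the analysis of the sketch.

### E. From the sketch to the code

Pad the sketch to at least $\delta\Lambda$ bits and protect it against $2\delta$ edits by (T2). This adds $O(\delta\log^2\Lambda)$ bits and gives a word $v$. The codeword is $x\,0^{2\delta}\,v$.

The last $|v|$ received bits are within edit distance $2\delta$ of $v$, so the decoder recovers the sketch. Let $y$ be the received word without its last $n-k$ bits.

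Suppose $d_1$ edits fall in $x$ and $d_2$ fall after it. Then $y$ is the edited copy of $x$, shortened or extended by at most $d_2$ bits. Its edit distance from $x$ is at most $d_1+d_2\le\delta$. Any added bits come from the edited copy of $0^{2\delta}$. So $y$ depends only on $x$ and the edit pattern, and Section VI-D applies.

For a uniform message, let $\kappa=O(\delta\sqrt\Lambda\log P)$ be the total seed length. For large $\Lambda$ we have $\kappa+2\delta\le k/2$. Use the first $\kappa$ message bits as the seed. Let $x$ be the message with its first $\kappa+2\delta$ bits replaced by zeros, and add the replaced bits to the sketch of $x$. The codeword still begins with the unaltered message.

The decoder forms $y$ as above and overwrites its first $\kappa+2\delta$ bits with zeros. The same boundary argument, now at both ends, shows that $y$ is within edit distance $\delta$ of $x$. Both words are independent of the seed. This proves the deterministic version.

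### F. Proof of Claim 4

(a) No site lies within $2R$ of the region or the next leader. So $s^*$ and $\sigma^*$ are constant there, and $x=y^{s^*}$. By Claim 1(a), the two words have the same marks within distance $R$ of these cells. Hence $y^{s^*}$ has the same cut $c$, piece and signature at the leader $I$.

We show that no other $s\in W_{\sigma^*}$ gives this signature. Put $t=s^*-s$, so that $0<|t|<2J$. The marks of $y^s$ in $I$ are the points $q+t\in I$ with $q$ a mark of $x$. If there are none, $I$ is not a leader of $y^s$. Otherwise let $q+t$ be the first.

* If $q=c$, the cuts differ modulo $Q$, since $Q>2J$.
* If $q<c$, then $q<\min I$ and the flag of $y^s$ is $1$. The flag of $x$ is $0$, since $c>q+\tau$.
* If $q>c$, then $c+t<\min I$ and the flag of $x$ is $1$. The flag of $y^s$ is $0$, since $q>c+\tau$.

(b) Equal cuts and equal pieces give $x=y^s$ on $[c-R,c'+R]$. So the words have the same marks in $[c,c']$, and neither has a mark in the leader before $c$. Both $c$ and $c'$ remain cuts at the next level. Every next-level piece starting in the region therefore lies within $[c-R,c'+R]$. All next-level entries in the region agree.

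(c) Fix $s\in W_\sigma$. Two different cuts in one cell differ by less than $b_0\le2^{2\Lambda}$. Their difference has at most $2\Lambda$ prime factors, so they agree modulo $Q$ with probability at most $2P^{-37}$. If the cuts agree and the pieces differ, Claim 2 applies. A union bound over fewer than $2J$ shifts gives $O(P^{-12})$.

(d) Since $I$ is not hit, $x$ and $y^{s^*}$ have the same marks within distance $R$ of it. Since $I$ is not shaky, moving these marks by less than $2J$ carries none across an endpoint or into the first $2J$ positions. ∎

### G. Proof of Claim 5

Fix $\ell<M$. Call the unshifted intervals $[ib_\ell,(i+1)b_\ell)$ *slots*. Let $z$ be a site or $0$. Say that $z$ *reaches* a slot if $z$ and some mark of $x$ in the slot both lie in, or within two cells of, the same region. Every mark within two cells of a dirty region is in a reached slot. The point $0$ accounts for the initial region.

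On each side of $z$, number the slots that contain marks in order of distance from $z$. This numbering is not random.

Fix $\theta$. A cell meets at most two slots. So if $z$ reaches slot number $r$ or a later one, a fixed set of $r/2-O(1)$ cells containing marks has no leader. All their coins show tails. By the fourth moment inequality, this has probability
$$O\big(\min(1,K^2/r^2)\big)\qquad\text{for }r\le r_0:=\delta KP^2.\tag{2}$$
The deviation of the coins from four-wise independence contributes $O(K^42^{-t})$, which our choice of $t$ absorbs.

Take the event that, at all levels, no $z$ reaches a slot beyond number $r_0$. It fails with probability $O(\delta MK^2/r_0^2)=O(P^{-2})$. Summing (2) over $z$ and $r\le r_0$ gives $O(\delta K)$ reached slots in expectation. This proves (a).

For a given slot, only $O(B)$ indices $i$ can put the boundary $\theta+ib_{\ell+1}$ within $4J+1$ of it. As $\theta$ varies, each boundary is uniform on $b$ consecutive positions. By Claim 1(b), it is within $4J+1$ of a mark with probability $O(J/\tau)$. Since (2) holds for every $\theta$, the expected number of risky cells is $O(\delta K\cdot BJ/\tau)=O(\delta/P^{12})$. ∎

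## VII. Proof of Theorem 2

Put $m=\lfloor k/\delta\rfloor$. Delete one uniformly random bit from each of $\delta$ fixed disjoint segments of the message $x$, each of length $m$. Let $y$ be the shortened message.

A shortened segment is uniform on $m-1$ bits. Given it, the true segment has conditional probability $r/(2m)$, where $r$ is the length of the run, within the segment, that lost a bit. We have $\mathbb E\,r\le3$, and the segments are independent. Thus
$$\mathbb E_y\sum_x\Pr(x\mid y)^2\le\big(3/(2m)\big)^\delta .$$

Fix any randomness of the decoder. For each $y$ it has at most $2^{n-k}$ possible outputs, one for each value of the parities. By the Cauchy–Schwarz inequality, its success probability is at most $\big(2^{n-k}(3/(2m))^\delta\big)^{1/2}$. This must be at least $1/2$. Since $m\ge k/(2\delta)$, the theorem follows. ∎

## VIII. A Constant Number of Deletions

We now prove Theorem 3. Implied constants may depend on $\delta$ and $a$.

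### A. Encoding

Let $h=\lceil\log(C\log k/\varepsilon)\rceil$ for a large constant $C$. Use the first $\kappa=O(h)$ message bits as a hash seed, and let $x$ be the rest of the message. Let $\psi(x)$ be the $h$-bit hash (T3) of the sketch (T4) of $x$ with $D=2\delta$.

Fix $\ell_0$ with $2^{\ell_0}>\delta(\delta+1)$. For $\ell_0\le\ell\le\lceil\log k\rceil$ and $0\le j<\delta$, define the *check*
$$\pi_{\ell,j}(x)=\bigoplus\big\{x_p:\ p\equiv2^\ell+j(\delta+1)\pmod{2^{\ell+1}}\big\}.$$
Different checks use disjoint sets of positions, and any two positions used are more than $\delta$ apart.

Append the checks, the seed and $\psi(x)$, protected against $2\delta$ edits by the second code in (T2). The redundancy is $\delta\log k+O(h)$, and encoding takes time $k\,\mathrm{polylog}\,k$.

### B. Decoding

The decoder recovers the appended data as in Section VI-E. It then removes the first $\kappa$ and the last $n-k$ received bits. What remains is a word $y$ obtained from $x$ by deleting positions $z^*_1<\dots<z^*_t$. Here $t\le\delta$ is known, and the positions depend only on the deletion pattern.

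A *guess* consists of positions $z_1<\dots<z_t$ and values for the bits there. With $y$, it defines a candidate for $x$. Its *description at level $\ell$* consists of these bit values and the pairs
$$\big(\lfloor z_i/2^\ell\rfloor,\ \min(z_i\bmod2^\ell,\,2^{\ell_0})\big),\qquad 1\le i\le t.$$
The description determines how each $z_i$ compares with every position used by a check of level at least $\ell$. It therefore determines those checks of the candidate. Each description has $O(1)$ refinements at level $\ell-1$, and a description at level $\ell_0$ is a full guess.

Starting from the $O(1)$ descriptions at the top level, the decoder discards those that fail a check and refines the others. At level $\ell_0$ it also tests $\psi$. If all remaining guesses give the same word, it outputs the seed followed by that word. Otherwise it declares failure. The true guess always remains, so the output is never wrong.

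### C. Complexity and probability of decoding failure

We show that $O(\log k)$ descriptions survive at level $\ell$, in expectation. Fix a representative guess for each description, and put $\Delta=\max_i|z_i-z_i^*|$. For $m\ge\ell$, there are $O(2^{\delta(m-\ell)})$ descriptions with $\Delta<2^{m+1}$.

Suppose $|z_i-z_i^*|\ge2^m$. Let $p$ lie strictly between these positions and not be a guessed position. The numbers of guessed and true deletions before $p$ differ. So the candidate's bit at $p$ is $x_{p'}$ with $0<|p'-p|\le\delta$.

Every check of level at most $m-O(1)$ uses such a position $p$. Passing that check is an affine equation in the bits of $x$. By the spacing of the checked positions, $x_p$ occurs exactly once in this equation and in no other. The equations are therefore linearly independent, and the description survives with probability $O(2^{-\delta(m-\ell)})$.

Summing over the ranges $2^m\le\Delta<2^{m+1}$, and adding the $O(1)$ descriptions with $\Delta<2^\ell$, gives $O(\log k)$ survivors. The expected decoding time is thus $k\,\mathrm{polylog}\,k$.

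A surviving word other than $x$ is within edit distance $2\delta$ of $x$, so it has a different sketch. The seed is independent of $x$ and $y$. Hence $\Pr(F)\le O(\log k)\,2^{1-h}\le\varepsilon$. ∎

## IX. Conclusion

Explicit systematic codes with polynomial-time decoding attain the optimal redundancy $(1+o(1))\delta\log(k/\delta)$ for oblivious edits whenever $\delta=o(k)$. The result is asymptotic, and the constants in Theorem 1 are far from practical. The following problems remain open.

1. Close the gap between the second-order terms of Theorems 1 and 2.
2. Make the failure probability exponentially small in $\delta$. Our bound depends only on $k/\delta$, so it does not vanish when $\delta$ is a fixed fraction of $k$.
3. Obtain quasilinear running time throughout the range of Theorem 1.
4. Decide whether leading constant one is possible with zero error. Our proofs require the edits to be independent of the seed.

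## Appendix A: Proofs of Claims 1 and 2

**Claim 1.** Give position $p$ the label $w[p-2\tau,p]$. Call $p$ a *candidate* if its label has no period at most $\tau$. If two positions at distance $t\in[1,\tau]$ have equal labels, that label has period $t$. So candidates within distance $\tau$ have different labels.

Run rounds $j=1,\dots,2\tau+1$. In round $j$, remove each remaining candidate whose $j$th label bit is $1$ and that is within distance $\tau$ of a remaining candidate whose $j$th bit is $0$. The marks are the candidates left at the end.

Two marks within distance $\tau$ would differ in some bit $j$, and one would have been removed in round $j$. This proves (b). The outcome at $p$ depends only on bits within distance $\tau(2\tau+1)+2\tau\le R$, and the zero label is periodic. This proves (a).

A removed candidate is within distance $\tau$ of one that survives that round. So every candidate is within $\tau(2\tau+1)\le R$ of a mark. In the situation of (c), the label of $p$ therefore has a period $t'\le\tau$. By the Fine–Wilf theorem, the least period $t$ of $w[p-2\tau,p-1]$ divides $t'$. Hence $w_p=w_{p-t'}=w_{p-t}$. ∎

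**Claim 2.** Put $D=5\delta+2J$. Map $w$ to $(|w|,\mathrm{Sk}_D(w))$, padded to a common length $O(D\log^2k)$. Hash this to $37\log P+1$ bits by (T3). The seed length is $O(\log(\delta P))$.

Words of different lengths give different inputs to the hash. If the lengths agree, then $U=U'$. The word $x[U]$ is within $\delta$ edits of a subword of $y$ whose endpoints are within $\delta$ of those of $U$. So it is within $\delta+2(\delta+|s|)\le D$ edits of $y^s[U]$. Distinct words this close have different sketches. ∎

## Appendix B: Proof of Claim 3

Pad $a$ with green, correctly guessed zeros so that $N$ is a power of two in $[16k,32k)$. Put $\eta=\delta/P^{10}$. The decoder first finds a path satisfying Definition 1 with $9\eta$ exceptions in place of $\eta$. It then corrects the guesses on that path.

### A. Finding a path

If $\delta<J/4$, there is only one path, and this step is omitted. Otherwise, a path is described by at most $4\delta/J$ steps of size $J$, each with a position and a sign. The number of paths is therefore
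$$2^{O((\delta/J)\log(kJ/\delta))}=2^{O(\delta/P^{24})}.\tag{3}$$

*Sampling.* Sample each entry with probability $\rho=P^{-3}$. By (T3), a seed of $O(\delta\log P)$ bits makes any $50\delta$ of these decisions $2^{-\delta}$-close to independent.

Give the colors red and yellow the threshold $t=d$, and green the threshold $t=0$. Fix a path and a color. By Chernoff's bound, each of the following statements fails with probability $\exp(-\Omega(\rho\eta^2/\delta))=\exp(-\Omega(\delta/P^{23}))$.

* If at most $t+\eta$ entries of that color are wrong, at most $\rho(t+2\eta)$ of them are sampled.
* If more than $t+3\eta$ are wrong, more than $\rho(t+2\eta)$ of them are sampled.

For the second statement, apply the bound to $\lceil t+3\eta\rceil$ of the wrong entries. By (3) and $\delta\ge P^{25}/4$, both hold for all paths and colors with probability $1-O(P^{-2})$.

Suppose the decoder knows the sampled entries. It searches for a path that meets Criterion 1 and has at most $\rho(t+2\eta)$ sampled wrong entries of each color. The path promised by admissibility qualifies. Any qualifying path meets Criterion 2 with at most $9\eta$ exceptions. The search is a dynamic program over the index, the current expert, the variation used and five counters, so it takes polynomial time.

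*Sending the sample.* Set all unsampled entries to zero, both in $a$ and in the guesses. Call the resulting vector $a'$. The promised path is now wrong in at most $e=\lceil50\rho\delta\rceil$ entries.

Take an independent string of $Nh$ bits with bias $2^{-\delta}$. Its seed has $O(\delta+\log k)=O(\delta)$ bits. The *parity* of a dyadic interval of entries is the inner product of its bits with the corresponding bits of this string.

Fix a path and a dyadic level. Suppose the path's guesses differ from $a'$ in at least $10e$ intervals. The parity differences in $10e$ of them are within statistical distance $2^{5e-\delta}$ of uniform. So at most $e$ parities differ with probability $2^{-\Omega(e)}$. By (3), with probability $1-O(P^{-2})$, the following holds at every level with at least $e$ intervals:

$$\text{a path with at most }e\text{ wrong parities is wrong in fewer than }10e\text{ intervals.}\tag{4}$$

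There are $O(\Lambda)$ such levels. The syndrome contains the parities of the coarsest one, the sketch $\mathrm{Sk}_{20e}$ of the parity vector of each finer one, and $\mathrm{Sk}_{10eh}(a')$. Together these take $O(e\Lambda^3)=O(\delta)$ bits.

Knowing the parities of one level, the decoder finds a path with at most $e$ wrong parities. Such a path exists, and dynamic programming finds one if the running parity is included in the state. By (4), this path predicts the next level's parities with at most $20e$ errors, which the sketch corrects. At the last level it predicts $a'$ with at most $10e$ wrong entries, and the last sketch recovers $a'$.

### B. Correcting the guesses

Fix the path just found. Its wrong entries split into a set $S_{\rm y}$ of at most $d$ yellow entries, a set $S_{\rm r}$ of at most $d$ red entries, and a set $E$ of at most $9\eta$ others.

Put $\mu=P^6$. Let $\gamma$ be the largest power of two not exceeding $\max(1,d/\mu)$, and let $m=\lfloor(1+1/P)d/\gamma\rfloor=O(\mu)$. View the entries as elements of a field $\mathbb F$ of size $2^hP^{31}$, and put $r=\lceil\log\beta/\log|\mathbb F|\rceil$.

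Give each index $i$ a random *group* in $\{1,\dots,\gamma\}$, a *tag* $\alpha_i\in\mathbb F$ and a *name* $\nu_i\in\mathbb F^r$. Generate them by (T3) from a fresh seed of $O(\log(\delta PB))$ bits. They are then pairwise independent up to an error $(\delta PB)^{-C}$, with $C$ large enough for the estimates below.

For each group, the syndrome contains the sums over its indices
$$\sum_i a_i\alpha_i^{\,j}\quad(0\le j<4m),\qquad\qquad\sum_i a_i\alpha_i^{\,j}\nu_i\quad(0\le j<m).$$
Their total length is
$$\gamma m(4+r)\log|\mathbb F|\le(1+1/P)\,d\,(\log\beta+5\log|\mathbb F|)=d\log\beta+O(\delta\log P).$$

Call a group *good* if all of the following hold.

* It contains no element of $E$, and at most $m$ elements of each of $S_{\rm y}$ and $S_{\rm r}$.
* Within it, no element of $S_{\rm y}\cup S_{\rm r}$ shares its tag with another such element or with another red entry.
* Within it, no element of $S_{\rm y}$ shares both tag and name with another yellow entry.

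In a good group the decoder corrects every error, as follows. After it subtracts its guesses, the first sums form a Reed–Solomon syndrome of at most $2m$ errors. This gives their tags and values. An error whose tag belongs to a red entry is at that entry, and the decoder removes its contribution from the second sums. At most $m$ errors remain, with known distinct tags and known nonzero values. The second sums are then a Vandermonde system for their names, which identify them among the yellow entries.

The decoder runs this procedure in every group and changes at most $2m$ entries in each. We bound the number of errors left in the groups that are not good.

At most $9\eta$ groups meet $E$. By Criterion 1, the expected number of groups that violate the second or third condition is
$$O\big(d\cdot\delta P^{15}/(\gamma|\mathbb F|)\big)=O(\delta/P^{10}).$$

If $\gamma=1$, no group has more than $m$ elements of $S_{\rm y}$ or of $S_{\rm r}$. Otherwise $\mu\le d/\gamma<2\mu$. Let $S$ be one of the two sets, and let $L$ count its elements in a given group. Then $\mathbb E(L-|S|/\gamma)^2=O(\mu)$, while $L>m$ implies $L-|S|/\gamma>\mu/P$. Hence
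$$\Pr(L>m)=O(P^2/\mu),\qquad\mathbb E\big[L\,\mathbf 1_{L>m}\big]=O(P^2).$$

A group that is not good is left with at most $4m$ errors, plus its elements of $E$, plus the two terms $L\,\mathbf 1_{L>m}$. The expected number of errors left is therefore
$$O\big(\mu\delta/P^{10}+\delta P^2/\mu\big)=O(\delta/P^4).$$
By Markov's inequality, at most $\lfloor\delta/P^2\rfloor$ errors remain with probability $1-O(P^{-2})$. The syndrome ends with $\mathrm{Sk}_{h\lfloor\delta/P^2\rfloor}(a)$, which corrects them. It has $O(\delta h\Lambda^2/P^2)=O(\delta\log P)$ bits. ∎
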